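# The Critical Self-Inhibition for Spurious Fixed Points of a Neural Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative diagonal elements in the connection matrix can remove spurious fixed points. We find how large they must be for $p=o(n)$ random patterns on $n$ spins. For the projection matrix and $p\ln n/n\to c$, the critical value tends to $\frac12(1-\sqrt{2c})_+$. It therefore falls from $1/2$ to $0$ as more patterns are stored. A similar formula holds for Hebb's matrix, whose spurious fixed points can all be removed at no cost in exact storage capacity. A shift greater than $1/2$ also removes all spurious attractors of the random sequential dynamics. For the projection matrix and $p\le(1-\beta)n$, the critical value is at most $1-e^{-C/\beta}$.

## 1. Introduction

Consider $n$ spins $\sigma_i=\pm1$ with a symmetric connection matrix $J$, and write $h(\sigma)=J\sigma$. Lower each diagonal element of $J$ by $\kappa>0$. In the resulting $(J-\kappa I)$-network, an updated spin changes sign exactly when
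$$\sigma_ih_i(\sigma)<\kappa. \tag{1}$$
The spins are updated all at once (*parallel dynamics*), or one at a time at independent uniform sites (*random sequential dynamics*). A state is a fixed point if and only if its *margin*
$$\mu(\sigma)=\min_i\sigma_ih_i(\sigma)$$
is at least $\kappa$.

The memorized patterns $\xi^1,\dots,\xi^p$ are independent and uniform in $\{\pm1\}^n$. They form the columns of an $n\times p$ matrix $X$. For a fixed $\lambda\in[0,1]$ we take
$$J=XMX^T,\qquad M=\big(\lambda nI+(1-\lambda)X^TX\big)^{-1}. \tag{2}$$
This is the projection matrix $P$ of [2] when $\lambda=0$, Hebb's matrix when $\lambda=1$, and the "dreaming" matrix of [3] in between. Fixed points outside $\Pi=\{\pm\xi^1,\dots,\pm\xi^p\}$ are *spurious*. The shift removes all of them if and only if it exceeds
$$\kappa_*=\max\Big\{0,\ \max_{\sigma\notin\Pi}\mu(\sigma)\Big\}.$$

Litinskii [1] proposed cutting off spurious fixed points by a negative diagonal, and warned that this can create limit cycles. For the projection matrix his prescription yields $P-I$, in which the patterns have no stability to spare. The fixed points of $P-I$ are the $\pm1$ vectors in the span of the patterns. Results of Odlyzko [5], Kahn, Komlós and Szemerédi [6] and Irmatov [7], on a question from [4], therefore give $\kappa_*<1$ with high probability, ultimately for all $p\le n-1$.

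Self-interaction was also proposed as a remedy for Hebb's matrix in [8], and a reduced diagonal of $P$ was studied in [9]. The mixture states of [10] were proved to be fixed points, up to loads of order $n/\ln n$, in [11]. To our knowledge, the limit of $\kappa_*$ has not been determined for growing $p$.

In the second section we find this limit for $p=o(n)$ and address the limit cycles. In the third section we treat the projection matrix with $p$ proportional to $n$.

**Notations.** We put $\alpha=p/n$ and write $FP(J)$ for the set of fixed points of the $J$-network. The rows of $X$ are $x_1,\dots,x_n$. A vector $x$ without a site index is uniform in $\{\pm1\}^p$; in expressions such as $\mathbb E[x_jf(x)]$, $x_j$ is its $j$th coordinate. We put
$$q(\sigma)=X^T\sigma/n,\qquad m(\sigma)=MX^T\sigma,\qquad\text{so that}\quad h_i(\sigma)=x_i\cdot m(\sigma).$$
Distances between states are Hamming distances, and $\|\cdot\|$ is the Euclidean or operator norm. Inverses of singular matrices mean pseudoinverses.

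"W.h.p." means with probability tending to one. "W.o.p." means with failure probability smaller than every power of $n$, so that polynomially many such events hold together. Terms $o(1)$ are uniform over the states and sites concerned. We often use Hoeffding's inequality
$$\mathbb P(x\cdot w\ge t)\le e^{-t^2/(2\|w\|^2)}. \tag{3}$$
It shows that $|x\cdot w|\le\|w\|\ln n$ w.o.p. whenever $w$ is independent of $x$.

## 2. On the critical value of the diagonal elements

Throughout this section $p\ge3$, $\alpha\to0$ and $\alpha\ln n\to c\in[0,\infty]$. If $\lambda>0$, we also assume $4\lambda^2c<1$. For Hebb's matrix this is the classical range for exact storage of all patterns [12]. Put
$$\kappa_-=\tfrac12\Big(1-\sqrt{2c(1+3\lambda^2)}\Big)_+,\qquad \kappa_+=1-2\lambda\sqrt c,$$
with $\kappa_+=1$ when $\lambda=0$. We have $\kappa_-<\kappa_+$, because $\kappa_-\le(\frac12-\sqrt2\lambda\sqrt c)_+$ and $\lambda\sqrt c<\frac12$.

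**Theorem 1**

**1.** The critical value $\kappa_*$ converges to $\kappa_-$ in probability.

**2.** For every fixed $\kappa\in(\kappa_-,\kappa_+)$, w.h.p. $FP(J-\kappa I)=\Pi$.

**3.** For every such $\kappa$ there is $\rho>0$ such that, w.h.p., the parallel dynamics takes each state within distance $\rho n$ of a pattern to that pattern in $O(\ln n)$ steps.

*The proof of Theorem 1.* We show that every state with a margin bounded below lies near a mixture of boundedly many patterns. We then find which mixtures can have such a state nearby.

**Step 1. Three uniform estimates.**

(a) With probability at least $1-2e^{-t^2}$, all singular values of an $N\times p$ matrix of independent signs lie within $C(\sqrt p+t)$ of $\sqrt N$ [14, Theorem 4.6.1]. Hence w.o.p.
$$\|X^TX/n-I\|=o(1),\qquad\|X\|\le2\sqrt n,\qquad\|nM-I\|=o(1). \tag{4}$$
The same holds after deleting any prescribed set of $o(n)$ rows. Consequently $0\le J_{ii}\le2\alpha$, and all states satisfy $\|m(\sigma)\|\le2$ and $\|m(\sigma)-q(\sigma)\|=o(1)$.

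(b) Let $F:\mathbb R^2\to\mathbb R$ be a fixed function with $|F(a)-F(a')|\le C(1+\|a\|+\|a'\|)\|a-a'\|$. Then w.o.p.
$$\sup_{\|m\|,\|u\|\le2}\Big|\frac1n\sum_iF(x_i\cdot m,\,x_i\cdot u)-\mathbb EF(x\cdot m,\,x\cdot u)\Big|=o(1). \tag{5}$$
Indeed, for fixed $m,u$ the summands are subexponential. By Bernstein's inequality, a deviation of fixed size $\eta$ has exponentially small probability. An $\eta$-net of the pairs $(m,u)$ has $e^{O(p)}=e^{o(n)}$ points. Both averages are Lipschitz in $(m,u)$, by (4) and the Cauchy–Schwarz inequality. Letting $\eta\to0$ slowly gives (5).

(c) For every $\varepsilon>0$ there is $\rho>0$ such that, w.o.p., all states $\sigma,\tau$ at a distance $s\le\rho n$ satisfy
$$\#\{i:\ |h_i(\sigma)-h_i(\tau)|>\varepsilon\}\le s/3. \tag{6}$$
Estimates of this kind go back to [13]. To prove it, let $s\ge1$. The vector $d=(\sigma-\tau)/2$ has $s$ entries $\pm1$, and there are at most $(2en/s)^s$ such vectors. The coordinates $Z$ of $X^Td/\sqrt s$ are independent and satisfy $\mathbb Ee^{Z^2/4}\le\sqrt2$. Markov's inequality and a union bound give, w.o.p. for all $d$,
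$$\|X^Td\|^2\le s\big(2p+4s\ln(2en/s)+4\ln^2n\big).$$
By (4), $\|h(\sigma)-h(\tau)\|^2\le64\|X^Td\|^2/n$. For small $\rho$ this is at most $\varepsilon^2s/3$, which proves (6).

**Step 2. An extremal property of the three-pattern mixture.** For $f:\{\pm1\}^p\to\{\pm1\}$ put
$$m^f=\mathbb E[xf(x)],\qquad\ell_f(x)=m^f\cdot x,\qquad g=\min_xf(x)\ell_f(x).$$
We call $f$ a *mixture* if its *gap* $g$ is positive. Then $f=\operatorname{sign}\ell_f$ depends only on the coordinates in the support $T$ of $m^f$. We call $|T|$ its *order*. The associated state is $\sigma^f_i=f(x_i)$. Put
$$v=1-\|m^f\|^2=\mathbb E(f-\ell_f)^2,\qquad V=\lambda^2+(1-\lambda^2)v.$$

Mixtures of order one give the states of $\Pi$, and have $g=1$, $V=\lambda^2$. The majority of three coordinates has $g=\frac12$ and $V=(1+3\lambda^2)/4$. We claim that every mixture of order at least two satisfies
$$g\le\tfrac12,\qquad V\ge(1+3\lambda^2)g^2. \tag{7}$$

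After changing signs, assume $m^f_j>0$ on $T$, and let $m^f_j$ be the smallest of these coefficients. For another index $j'\in T$,
$$m^f_j+m^f_{j'}\le\mathbb E|x_j+x_{j'}|=1,$$
so $m^f_j\le\frac12$. Some flip of $x_j$ changes $f$, and hence changes $\ell_f$ by at least $2g$. Thus $g\le m_j^f\le\frac12$.

Write $f=x_jD+D'$, where $D,D'$ do not depend on $x_j$. Since $f$ is monotone, $D$ takes the values $0,1$, and its mean is $m_j^f$. By orthogonality,
$$v\ge\mathbb E(D-m_j^f)^2=m_j^f(1-m_j^f)\ge g^2.$$
Together with $\lambda^2\ge4\lambda^2g^2$, this proves (7).

**Step 3. Stable states lie near mixtures.** Fix $\kappa>0$ and put $k=\lfloor64/\kappa^2\rfloor$. We claim that w.o.p. every state with $\mu(\sigma)\ge\kappa$ is within distance $o(n)$ of some $\sigma^f$, where $f$ is a mixture of order at most $k$ and gap $g\ge\kappa$.

Let $m=m(\sigma)$, $\ell=m\cdot x$ and $\varphi(y)=\max(-1,\min(1,4y/\kappa))$. Then $\sigma_i=\varphi(x_i\cdot m)$, and no field lies in $(-\kappa,\kappa)$. Apply (5) to $\varphi(y)z$ and to Lipschitz functions of $y$ supported in $[-\kappa,\kappa]$. We obtain
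$$\|m-\mathbb E[x\varphi(\ell)]\|=o(1),\qquad\mathbb P(|\ell|\le\kappa')=o(1)\quad\text{for each fixed }\kappa'<\kappa. \tag{8}$$

The set $H=\{j:|m_j|\ge\kappa/4\}$ has at most $k$ elements. For $j\notin H$, flipping $x_j$ changes $\varphi(\ell)$ by at most $8|m_j|/\kappa$, and leaves it unchanged unless $|\ell|\le3\kappa/4$. Therefore
$$|\mathbb E[x_j\varphi(\ell)]|\le\frac4\kappa|m_j|\,\mathbb P(|\ell|\le3\kappa/4).$$
Squaring, summing over $j\notin H$ and using (8), we get $\|m_{H^c}\|=o(1)$. So $\ell$ differs by $o(1)$ in $L^2$ from $\ell_H=\sum_{j\in H}m_jx_j$.

Each value of $x_H$ has probability at least $2^{-k}$. Hence (8) forces $\min|\ell_H|\ge\kappa-o(1)$. Put $f=\operatorname{sign}\ell_H=\varphi(\ell_H)$. By (8) and Bessel's inequality, $\|m-m^f\|=o(1)$, and therefore $f\ell_f\ge\kappa-o(1)$. There are only finitely many Boolean functions of $k$ variables, so $g\ge\kappa$ for large $n$.

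Finally, $\|Xm-Xm^f\|^2=o(n)$, and each site with $\sigma_i\ne\sigma_i^f$ contributes at least $4\kappa^2$ to this sum. The claim follows.

**Step 4. The fields of a mixture.** Fix a mixture $f$ of bounded order and $\delta\in(0,1/3)$. In this step $\sigma=\sigma^f$ and $y_i=\sigma_ih_i(\sigma)$. Partition the sites into blocks $K$ with $n^{1-\delta}\le|K|\le3n^{1-\delta}$.

We construct vectors $w^K$ that vanish on $T$, depend only on the rows outside $K$, and satisfy w.o.p.
$$\|w^K\|=(1+o(1))\sqrt{\alpha V}+O(n^{-\delta/2}),\qquad\|w^K\|_\infty\le2n^{-1/2}\ln n, \tag{9}$$
$$y_i=z_i+o(1)(1+|z_i|),\quad\text{where }\ z_i=|\ell_f(x_i)|+\sigma_i\,x_i\cdot w^K\ \text{ for } i\in K. \tag{10}$$
The point is that, given the rows outside $K$, the variables $z_i$, $i\in K$, are independent. Each is distributed as $|\ell_f(x)|+R$, where $R=x\cdot w^K$ is symmetric and independent of $x_T$.

For a set $L$ of sites, define $M_L$ and $m^L$ as $M$ and $m(\sigma)$ with the rows in $L$ deleted, keeping the term $\lambda nI$ in (2). Let $w^K$ be $m^K$ with its $T$-coordinates set to zero.

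*The Euclidean norm.* Put $r_i=f(x_i)-(1-\lambda)\ell_f(x_i)$. The defining equation for $m^K$ gives
$$m^K-m^f=nM_Ku,\qquad u=\frac1n\sum_{i\notin K}r_ix_i-\lambda m^f.$$
The $r_i$ are bounded and independent, with $\mathbb E[r_ix_i]=\lambda m^f$ and $\mathbb Er_i^2=V$. Hence w.o.p.
$$\|u_T\|=O(n^{-\delta}),\qquad\sum_{i\notin K}r_i^2=n\big(V+O(n^{-\delta})\big).$$
Given the columns in $T$, the coordinates $u_j$, $j\notin T$, are independent sums of random signs with variance $n^{-2}\sum_{i\notin K}r_i^2$. Bernstein's inequality for their squares gives $\|u_{T^c}\|^2=\alpha V+O(n^{-\delta})$ w.o.p. Since $\|nM_K-I\|=o(1)$, the first part of (9) follows, and also $\|m^K_T-m^f_T\|=o(1)$.

*The maximum norm.* Let $j\notin T$. Restrict all vectors to the sites outside $K$, and let $X'$ be the restricted matrix without column $j$. Block inversion gives
$$m_j^K=(M_K)_{jj}\;\xi^j\cdot\zeta,\qquad\zeta=\sigma-(1-\lambda)X'\big(\lambda nI+(1-\lambda)X'^TX'\big)^{-1}X'^T\sigma.$$
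The vector $\zeta$ is independent of $\xi^j$ and has norm at most $\sqrt n$. Also $(M_K)_{jj}\le2/n$. Now (3) gives the second part of (9).

*The comparison (10).* For $L\subset L'$, subtraction of the defining equations gives
$$m^L-m^{L'}=M_L\sum_{j\in L'\setminus L}\big(\sigma_j-(1-\lambda)x_j\cdot m^{L'}\big)x_j.$$
Taking $L=\emptyset$ and $L'=\{i\}$, and using $J_{ii}\le2\alpha$, we find
$$h_i(\sigma)=x_i\cdot m^{\{i\}}+O(\alpha)\big(1+|x_i\cdot m^{\{i\}}|\big).$$
Next take $L=\{i\}$ and $L'=K\ni i$. By (3), $|x_j\cdot m^K|=O(\ln n)$ for all $j\in K$. So (4) gives
$$\|m^{\{i\}}-m^K\|=O(n^{-\delta/2}\ln n).$$
This difference is independent of $x_i$. A second use of (3) yields
$$x_i\cdot m^{\{i\}}=x_i\cdot m^K+o(1)=\sigma_iz_i+o(1),$$
which proves (10).

**Step 5. Lower bounds on margins.** Let $c<\infty$. By (3) and (9), for $r\in\{1,2\}$ and fixed $\varepsilon>0$,
$$\mathbb P\big(R<-\sqrt{2rcV}-\varepsilon\big)=o(n^{-r}).$$

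Take $r=1$, let $f$ be the majority of the first three coordinates, and sum over the $n$ sites. By (10), w.h.p.
$$\mu(\sigma^f)\ge\tfrac12-\tfrac12\sqrt{2c(1+3\lambda^2)}-o(1).$$
This state lies in $\Pi$ with probability at most $2p(3/4)^n$. Hence w.h.p. $\kappa_*\ge\kappa_--o(1)$. For $c=\infty$ this bound is trivial.

Take $r=2$ and sum over all sites of all patterns. We obtain w.h.p.
$$\min_{\xi\in\Pi}\mu(\xi)\ge\kappa_+-o(1)>0. \tag{11}$$
When $\lambda=0$, this holds for every $c$, since $P\xi=\xi$.

**Step 6. Exclusion of all spurious states.** Fix $\kappa>\kappa_-$ and suppose $\mu(\sigma)\ge\kappa$. Let $f$ be the mixture supplied by Step 3. Let $S$ be the set of $s=o(n)$ sites where $\sigma\ne\sigma^f$.

If $f$ has order one, then by (11) the fields of $\sigma$ and $\sigma^f$ differ by at least $\kappa$ at every site of $S$. By (6), $s\le s/3$. So $\sigma\in\Pi$.

Suppose that $f$ has order at least two. By (7), $\kappa_-<\kappa\le g\le\frac12$. In particular $c>0$. Again by (7),
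$$g-\sqrt{2cV}\le g\Big(1-\sqrt{2c(1+3\lambda^2)}\Big)_+\le\kappa_-<\kappa.$$
We can therefore choose $\varepsilon>0$ so that the numbers
$$t=g-\kappa+3\varepsilon,\qquad t'=g+\kappa-2\varepsilon$$
satisfy $0<t<t'$ and $t^2<2cV$. Choose $\delta\in(0,1/3)$ with $t^2/(2cV)<1-2\delta$, and apply Step 4.

We use Kolmogorov's converse to (3) [15, Lemma 8.1]: if $t>0$ is fixed, $\|w\|\to0$ and $\|w\|_\infty/\|w\|^2\to0$, then
$$\ln\mathbb P(x\cdot w\ge t)=-(1+o(1))\,t^2/(2\|w\|^2).$$
Its hypotheses follow from (9), because $c>0$ implies $\|w^K\|^2=(1+o(1))\alpha V$ and $1/\alpha=O(\ln n)$.

Condition on the rows outside a block $K$, and assume (9). Since $|\ell_f|\ge g$ always, and $|\ell_f|=g$ with probability at least $2^{-k}$, we get for $i\in K$
$$\pi_1:=\mathbb P(|z_i|<\kappa-2\varepsilon)\ge2^{-k}\,\mathbb P(t\le R<t')=e^{-(1+o(1))t^2/(2\alpha V)},$$
$$\pi_2:=\mathbb P(z_i\le-\kappa+2\varepsilon)\le\mathbb P(R\ge t')=e^{-(1+o(1))t'^2/(2\alpha V)}.$$
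As $\alpha\to0$, we have $\pi_2=o(\pi_1)$. The choice of $\delta$ gives $|K|\pi_1\ge n^\delta$. By Chernoff's bounds, w.o.p. the first event occurs at more than $|K|\pi_1/2$ sites of $K$, and the second at fewer.

Sum over the blocks and use (10). The sets
$$W=\{i:|y_i|<\kappa-\varepsilon\},\qquad N=\{i:y_i\le-\kappa+\varepsilon\}$$
satisfy
$$|W|>|N|. \tag{12}$$
There are $O(p^k)$ mixtures of order at most $k$, and they are of finitely many types. So w.o.p. (12) holds simultaneously for all those under consideration.

Let $B$ be the set of sites where the fields of $\sigma$ and $\sigma^f$ differ by more than $\varepsilon$. By (6), $|B|\le s/3$. Since $\sigma_ih_i(\sigma)\ge\kappa$ everywhere, we have $W\subset B$ and $S\setminus B\subset N$. Thus
$$|W|\le s/3\le2s/3\le|N|,$$
contrary to (12). We conclude that w.h.p. $\kappa_*\le\kappa$. Together with Step 5, this proves items 1 and 2.

**Step 7. Basins of attraction.** Take $\varepsilon=(\kappa_+-\kappa)/2$ in (6), and let $\sigma$ be at a distance $s\le\rho n$ from $\xi\in\Pi$. By (6) and (11), $\xi_ih_i(\sigma)\ge\kappa$ at all but $s/3$ sites. At each such site, rule (1) produces $\xi_i$ whatever the present value of the spin. The distance thus falls by a factor of at least three per step. This proves item 3. ∎

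For Hebb's matrix the admissible interval is $(\frac12-\sqrt{2c})_+<\kappa<1-2\sqrt c$, which is nonempty for every $c<1/4$. For the projection matrix, any fixed $\kappa\in(0,1)$ suffices once $c\ge1/2$.

Since $J_{ii}=o(1)$, the same thresholds apply if the diagonal of $J$ is deleted first. Unequal shifts cannot lower the threshold: if none exceeds a fixed $\kappa<\kappa_-$, the three-pattern mixture survives.

The absence of spurious fixed points does not exclude other attractors. The next theorem excludes them for $\kappa>1/2$.

**Theorem 2**

Fix $\kappa>1/2$. W.h.p., for every $\sigma\notin\Pi$ and every $\xi\in\Pi$ nearest to $\sigma$, there is a site with
$$\sigma_i\ne\xi_i\quad\text{and}\quad\sigma_ih_i(\sigma)<\kappa.$$
If also $\kappa<\kappa_+$, then w.h.p. over the patterns, the random sequential dynamics is almost surely absorbed in $\Pi$ from every initial state.

*The proof of Theorem 2.* We first prove an inequality for $Y=\sum_jb_jx_j$. If $b=\max|b_j|<a$, then
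$$(a-b)\,\mathbb E\big[|Y|;\,|Y|\ge a\big]\le\mathbb EY^2\cdot\mathbb P(|Y|<a). \tag{13}$$
The argument uses the identity behind the zero-bias transformation [16]. Let $\varphi(y)$ be $y$ truncated to $[-(a-b),a-b]$. For $0<r\le b$ and all $t$,
$$\varphi(t+r)-\varphi(t-r)\le r\big(\mathbf 1_{|t+r|<a}+\mathbf 1_{|t-r|<a}\big).$$
By symmetry it suffices to check $t\ge0$. If $t+r<a$, the right side is $2r$. Otherwise $t\ge a-b$, so the left side is at most $r$, and it vanishes unless $|t-r|<a$.

Conditioning on all coordinates except $x_j$ now gives $\mathbb E[b_jx_j\varphi(Y)]\le b_j^2\,\mathbb P(|Y|<a)$. Sum over $j$ and use $Y\varphi(Y)\ge(a-b)|Y|\mathbf 1_{|Y|\ge a}$ to obtain (13).

Now suppose that $\xi$ is nearest to $\sigma$, and that $\sigma_ih_i(\sigma)\ge\kappa$ on $D=\{i:\sigma_i\ne\xi_i\}$. We show that $D$ is empty. Relabel the patterns, and negate $\sigma$ if necessary, so that $\xi=\xi^1$. Write $m=m(\sigma)$ and $q=q(\sigma)$.

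For $j\ge2$ we have $|q_j|\le q_1$ and
$$q_1+|q_j|\le1+|\xi^1\cdot\xi^j|/n=1+o(1).$$
Hence $m_1\ge-o(1)$ and $b:=\max_{j\ge2}|m_j|\le\frac12+o(1)$. Fix $\kappa'\in(\frac12,\kappa)$ and put
$$a=m_1+\kappa',\qquad Y=x_1\sum_{j\ge2}m_jx_j,\qquad s^2=\sum_{j\ge2}m_j^2.$$
Here $x_j$ are the coordinates of $x$. Let $Y_i$ be the value of $Y$ on the $i$th row of $X$. On $D$ we have $m_1+Y_i=\xi_ih_i(\sigma)\le-\kappa$. Moreover,
$$m_1=1-\frac{2|D|}n+o(1),\qquad s^2=\frac1n\sum_i\sigma_i\xi_iY_i+o(1)=\frac2n\sum_{i\in D}(-Y_i)+o(1).$$
The last equality uses $n^{-1}\sum_iY_i=o(1)$, which follows from (4).

Choose a Lipschitz function $0\le\psi\le1$ that equals $1$ on $(-\infty,-\kappa]$ and $0$ on $[-\kappa',\infty)$. Then $\mathbf 1_{i\in D}\le\psi(m_1+Y_i)$. Apply (5), with $u$ the first coordinate vector, to $\psi(yz)$ and $yz\,\psi(yz)$. Since $Y$ is symmetric, we obtain
$$\mathbb P(|Y|<a)\le m_1+o(1),\qquad s^2\le\mathbb E\big[|Y|;\,|Y|\ge a\big]+o(1). \tag{14}$$
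Substitution into (13) gives $(a-b)s^2\le m_1s^2+o(1)$, that is, $(\kappa'-b)s^2\le o(1)$. Therefore $s=o(1)$.

Chebyshev's inequality and (14) now give $m_1\ge1-o(1)$, so $|D|=o(n)$. By (11), the fields of $\sigma$ and $\xi$ differ by at least $\kappa$ throughout $D$. By (6), $D$ is empty.

Thus every state outside $\Pi$ admits a flip that reduces its distance to $\Pi$. If $\kappa<\kappa_+$, the states of $\Pi$ are absorbing by (11). A finite Markov chain that can reach its absorbing states from everywhere is absorbed almost surely. ∎

**Remark 1.** By Theorem 1, the constant $1/2$ in Theorem 2 cannot be lowered when $c=0$. We make no claim about the time to absorption. Theorem 2 concerns sequential updating only, and parallel cycles do occur. For $\kappa_-<\kappa<1/2$, estimate (6) shows that the distance from the three-pattern mixture obeys $s_{t+1}\le s_t/3+o(n)$. The parallel orbit of that mixture therefore stays near it and ends in a cycle.

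**Remark 2.** Theorem 2 of [1] asserts that, for any matrix with zero diagonal, a diagonal shift can retain exactly the fixed points below a given energy. This fails in general, and we have not used it. Take a chain of six spins with couplings $2,1,2,1,2$. Its eight fixed points satisfy the three strong bonds and have arbitrary $b=\sigma_2\sigma_3$ and $b'=\sigma_4\sigma_5$. Their values of $\sigma_ih_i$ are $(2,\,2+b,\,2+b,\,2+b',\,2+b',\,2)$. A shift retaining the six states of lowest energy is entrywise at most $(2,1,1,1,1,2)$. It then also retains the two states of highest energy, which have $b=b'=-1$.

## 3. Projection connection matrix at extensive load

**1).** From now on $\lambda=0$. Every pattern has margin exactly $1$, and all the events used to bound $\kappa_*$ from above hold w.o.p. Theorem 1 therefore extends to small linear loads. For each $\kappa\in(0,1)$ there is $\alpha_0>0$ such that, for large $n$,
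$$\mathbb P\big(FP(P-\kappa I)=\Pi\big)\ge1-\frac1n\qquad\text{whenever}\quad\frac n{2\ln n}\le p\le\alpha_0n.$$
Otherwise we could choose a sequence of exceptions with $\alpha\to0$ and $\alpha\ln n\to c\ge1/2$, contradicting Step 6.

**2).** At every load below one, the shift can be kept a fixed distance below the value $1$ prescribed in [1].

**Theorem 3**

There is an absolute constant $C$ such that, for each fixed $\beta\in(0,1)$ and $p\le(1-\beta)n$, w.h.p.
$$\kappa_*\le1-e^{-C/\beta}.$$
In particular, $FP(P-\kappa I)=\Pi$ for all $\kappa\in(1-e^{-C/\beta},1]$.

*The proof of Theorem 3.* Below, $c_i$ and $C_i$ are positive absolute constants, and $C$ may change from line to line. W.h.p. $\|X\|\le C_1\sqrt n$.

For an $N\times p$ matrix of independent signs with $N\ge p$, the least singular value satisfies [17, Theorem 1.1]
$$\mathbb P\Big(s_{\min}\le\varepsilon\big(\sqrt N-\sqrt{p-1}\big)\Big)\le(C\varepsilon)^{N-p+1}+e^{-c_0N}.$$
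Put $\rho=c_1\beta^2$ with $c_1$ small, and delete $\lfloor\rho n\rfloor$ rows of $X$. With $\varepsilon=1/(eC)$, the failure probability is at most $2e^{-c_2\beta n}$. There are at most $(e/\rho)^{\rho n}\le e^{c_2\beta n/2}$ choices of rows. Hence w.h.p.
$$\|(Xm)_{S^c}\|\ge c_3\beta\sqrt n\,\|m\|\qquad\text{for all }m\text{ and all }|S|\le\rho n. \tag{15}$$

*States near a pattern.* By (15), every $u$ in the range of $P$ satisfies $\|u_S\|^2\le(1-c_4\beta^2)\|u\|^2$. Let $\sigma$ differ from $\xi\in\Pi$ on a set $S$ with $1\le|S|\le\rho n$. Put $d=\sigma-\xi$ and $u=Pd$. From $\|u\|^2=d\cdot u\le\|d\|\|u_S\|$ we get
$$d\cdot Pd\le(1-c_4\beta^2)\|d\|^2=4(1-c_4\beta^2)|S|.$$
Therefore
$$\sum_{i\in S}\sigma_ih_i(\sigma)=-|S|+\tfrac12\,d\cdot Pd\le(1-2c_4\beta^2)|S|,$$
and so $\mu(\sigma)\le1-2c_4\beta^2$.

*All other states.* We find $\delta\ge e^{-C/\beta}$ such that $\mu(\sigma)\ge1-\delta^2$ forces $\sigma$ to lie within distance $\rho n$ of $\Pi$. This will finish the proof. We use a net argument in the manner of [17].

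Such a state satisfies $\|\sigma-P\sigma\|^2=n-\sigma\cdot P\sigma\le\delta^2n$. Write $P\sigma=Xm$. By (15), $\|m\|\le R:=1/(c_3\beta)$. Also
$$G(m):=\Big(\frac1n\sum_i(|x_i\cdot m|-1)^2\Big)^{1/2}\le\delta,$$
and the function $G$ is $C_1$-Lipschitz.

Put $k=\lceil R^2/\delta^2\rceil$. Split $m=m'+m''$, where $m'$ keeps the $k$ coordinates of largest modulus. Then $\|m''\|_\infty\le\delta$.

For $\tau\ge\delta$, consider the set of all $m$ with $\|m\|\le R$ and $\tau<\|m''\|\le2\tau$. It contains a $\delta$-net of size at most
$$p^k(CR/\delta)^k(C\tau/\delta)^p=e^{o(n)}(C\tau/\delta)^p.$$
For a point of this net, the Berry–Esseen theorem applied to $x\cdot m''$ gives
$$\mathbb P\big(\big||x\cdot m|-1\big|\le t\big)\le C(t+\delta)/\tau.$$
Hence $\mathbb E\exp\big(-(|x\cdot m|-1)^2/\delta^2\big)\le C\delta/\tau$. By independence of the rows and Markov's inequality,
$$\mathbb P\big(G(m)\le(1+C_1)\delta\big)\le(C\delta/\tau)^n.$$
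So the probability that $G\le\delta$ somewhere in the set, while $\|X\|\le C_1\sqrt n$, is at most $e^{o(n)}\big(C_2(\delta/\tau)^\beta\big)^n$, with $C_2\ge1$.

Put $\Lambda=(2C_2)^{1/\beta}$, and sum this bound over the finitely many values $\tau=2^j\Lambda\delta\le R$, $j\ge0$. W.h.p. every $m$ under consideration has $\|m''\|\le\Lambda\delta$, and therefore $G(m')\le C\Lambda\delta$.

By Hoeffding's inequality and a union bound, w.h.p. in every set of at most $k$ columns all sign patterns occur with equal frequencies, up to $o(1)$. Thus
$$\mathbb E(|x\cdot m'|-1)^2\le(C\Lambda\delta)^2.$$
The Friedgut–Kalai–Naor theorem [18] states that a Boolean function within $L^2$-distance $\eta$ of an affine function is within $C\eta$ of a constant $\pm1$ or of some $\pm x_j$. Apply it to $\operatorname{sign}(x\cdot m')$. For small $\Lambda\delta$ the constants are excluded, because $x\cdot m'$ has mean zero.

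Hence $m$ is within $C\Lambda\delta$ of a signed coordinate vector, and $\|\sigma-\xi\|\le C\Lambda\delta\sqrt n$ for some $\xi\in\Pi$. Choose $\delta=c_5\beta/\Lambda$ with $c_5$ small. Then $\sigma$ is within distance $\rho n$ of $\xi$, and $\delta\ge e^{-C/\beta}$. ∎

**3).** The shift needed by the projection network is thus not monotone in the load. It tends to $1/2$ for $3\le p=o(n/\ln n)$, and falls to zero at $p\sim n/(2\ln n)$. It is arbitrarily small at small linear loads and bounded away from $1$ at every load below one. It equals $1$ when $p=n$ and $X$ is invertible, since then $P=I$.

For $p\le(1-\beta)n$, Theorem 3 strengthens the inequality $\kappa_*<1$ implied by [5–7] to a gap independent of $n$. The exact limit of $\kappa_*$ at a fixed load is not determined here. Calculations of the number of metastable states at such loads appear in [19, 20]. For the Sherrington–Kirkpatrick model, the corresponding stability threshold was studied rigorously in [21, 22].
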